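# Three waves suffice: minimax validation designs for survival models with error-prone data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error-prone records are often validated in waves, with early waves used to estimate the best allocation for later ones. The number of waves, the pilot size and the number of strata have mostly been chosen by simulation. We determine the minimax choices for a regression coefficient in a discrete-time survival model with errors in exposures, outcomes or both. Suppose $n$ records are validated from $K$ strata and the influence function has kurtosis at most $\kappa$ in each stratum. We measure the relative excess of the mean squared error over the variance under oracle Neyman allocation. Put $\tau=(K-1)\log(n^2/K)/(\Lambda_\kappa n)$, where $\Lambda_\kappa$ is explicit. When $\tau$ stays below one, the minimax excess over all sequential designs and all estimators is asymptotic to $\tau/(1-\tau)$. Three waves attain this value, constant included, whereas two waves give order $\sqrt{K/n}+\tau$. When $\tau\ge1$, the excess of every procedure diverges. The proposed estimator gives valid Wald intervals of oracle width whenever $K\log K=o(n)$. The usual estimator that pools the waves can lose root-$n$ consistency once $K\gg\sqrt n$.

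## 1 Introduction

Electronic health records contain errors, and chart review can correct only a small share of them. A two-phase study groups the records into strata using the error-prone data and validates a sample from each stratum. Han et al. (2020) developed this approach for discrete-time survival models, building on the mean score method of Reilly and Pepe (1995). The optimal design is the allocation of Neyman (1934) applied to the influence function, and it depends on unknown variances. Following McIsaac and Cook (2015), Han et al. estimate these variances from a balanced pilot that takes half of the budget.

Survival data produce many strata, since each combination of time, event status and surrogate forms one. With 28 strata and 200 validated records, Han et al. found the adaptive design less efficient than simple random sampling. They also found that the pilot oversampled uninformative strata, and they left a formal treatment open. Later studies added priors (Chen and Lumley, 2020) or used as many as six waves (Shepherd et al., 2021); Lumley and Chen (2022) review the trade-offs. First-order theory (Étoré and Jourdain, 2010; Hahn et al., 2011; Wang et al., 2023; Kluger and Bates, 2026) does not settle these choices, because many different designs have the same limit.

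Finer results exist for means. Sukhatme (1935), Cai and Rafi (2022) and Yamin (2026) study small pilots, and Carpentier et al. (2015) bound the additive regret of a sequential algorithm. The closest results are due to Zhao (2023) and Aznag et al. (2025). For two groups and $L$ stages, Zhao obtains a relative excess of order $n^{-(L-1)/L}$ and a lower bound of order $1/n$. Aznag et al. obtain order $K\log n/n$ for Gaussian and related families, using a fully sequential algorithm. Both work with the variance formula for fixed sample sizes, which is not the mean squared error when the sizes depend on the data.

In this paper we determine the minimax value of the actual mean squared error, over all designs and estimators, with $K$ allowed to grow with $n$. Three waves are as good as fully sequential sampling, including the leading constant. Two waves are worse in order whenever $K(\log n)^2=o(n)$. There is also a sharp limit on the number of strata that a budget can support. To our knowledge these conclusions are new even for a stratified mean.

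Several ingredients have precedents. Hall (1981) showed that three stages can imitate sequential sampling when choosing the sample size for one population. Our rotating folds are a form of cross-fitting (Newey and Robins, 2018), and our pilot uses a smallest-ball statistic of the kind used by Hsu and Sabato (2016). The lower bounds combine the van Trees argument (Gill and Levit, 1995) with a change of measure in the manner of Lai and Robbins (1985). Regularity conditions and proofs are in the Supplementary Material.

## 2 Multiwave validation for discrete-time survival models

### 2.1 Setup and notation

A true record is $D=(Y,\Delta,X)$, with follow-up time $Y\in\{1,\dots,J\}$, event indicator $\Delta$ and bounded covariates $X\in\mathbb R^d$. The hazard in period $j$ is modelled as $\lambda_j(x)=G(\alpha_j+\beta^\top x)$, where $G$ is the inverse logit or inverse complementary log-log link. With $\theta=(\alpha,\beta)$ and $\Delta_j=\Delta\,1(Y=j)$, the log-likelihood is
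$$
\ell_D(\theta)=\sum_{j\le Y}\big[\Delta_j\log\lambda_j(X)+(1-\Delta_j)\log\{1-\lambda_j(X)\}\big].
$$

Phase one divides the cohort into $K$ strata, with fractions $w_1,\dots,w_K>0$, using error-prone versions of any of these variables. We condition on these fractions. Validating a record from stratum $k$ gives an independent draw of $D$ from an unknown law $P_k$. We assume no error model. Strata are treated as inexhaustible until Remark 1.

Let $\theta(P)$ maximize $\sum_kw_kE_k\ell_D(\theta)$, where $P=(P_1,\dots,P_K)$. The target is its coordinate $\beta_1=\beta_1(P)$. If the hazard model is correct, this differs from the true coefficient by a phase-one sampling error that the validation design does not affect.

### 2.2 The mean score estimator and the Neyman oracle

The mean score estimator replaces each $E_k$ by an average over validated records. Let $\varphi$ be the influence function for $\beta_1$, and put
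$$
\sigma_k=w_k\{\operatorname{Var}_k(\varphi)\}^{1/2},\qquad S=\sum_k\sigma_k,\qquad \rho_k=\sigma_k/S .
$$
With fixed sample sizes $n_k$, the asymptotic variance is $\sum_k\sigma_k^2/n_k$. An oracle with budget $n$ chooses $n_k=n\rho_k$ and obtains $S^2/n$.

An *$L$-wave procedure* validates at most $n$ records in $L$ waves and then reports any estimator $\hat\beta_1$. The allocation of each wave may be randomized and may depend on all earlier waves. We write $L=\infty$ when the number of waves is unrestricted. The *regret* of a procedure is
$$
\sup_{P\in\mathcal P}\ \frac{E_P(\hat\beta_1-\beta_1)^2}{S^2/n}-1 ,
$$
and $R_L$ is the infimum of the regret over $L$-wave procedures. The class $\mathcal P$ is defined in Section A.1. Its main requirement is that $\varphi$ has kurtosis at most $\kappa>1$ in every stratum where it is not constant.

The usual practice is to pool the waves within each stratum. This is known to cause bias (Francis, 1984). With many strata the bias can dominate, even for a proportion.

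**Proposition 1.** *Suppose a binary variable has mean $q\in(0,1/2)$ in each of $K$ equal strata, where $K\to\infty$ and $K\log n=o(n)$. Spend half of the budget on a balanced pilot, and fill the strata up to the Neyman allocation estimated from it. With $\sigma^2=q(1-q)$, the pooled estimator $\hat q$ satisfies*
$$
\frac{\sqrt n(\hat q-q)}{\sigma}=-\Big\{\frac{1-2q}{2\sigma}+o_p(1)\Big\}\frac K{\sqrt n}+O_p(1).
$$

## 3 Adaptive sampling designs with minimax regret

### 3.1 The minimax regret

Let $q_\kappa\in(0,1/2)$ solve $q(1-q)=1/(\kappa+3)$, and define
$$
\Lambda_\kappa=-\log(1-q_\kappa),\qquad \tau=\frac{(K-1)\log(n^2/K)}{\Lambda_\kappa\,n}.
$$

**Theorem 1.** *Assume the conditions of Section A.1. Let $n\to\infty$, with $2\le K\le n$ and the fractions $w_k$ varying arbitrarily with $n$.*

*(a) If $\limsup\tau<1$, then for every $L\in\{3,4,\dots,\infty\}$,*
$$
R_L=\{1+o(1)\}\,\frac{\tau}{1-\tau}.
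$$

*(b) If $\limsup\tau<1$, then $R_2\asymp\sqrt{K/n}+\tau$. If also $\max_kw_k\to0$ and $K(\log n)^2=o(n)$, then*
$$
R_2=\{1+o(1)\}\sqrt{(\kappa-1)K/n}.
$$

*(c) If $\liminf\tau\ge1$, then $R_L\to\infty$ for every $L$. If $\tau\to\tau_0\in[1,\infty)$, then $R_L=n^{1-1/\tau_0+o(1)}$ for every $L\ge2$.*

In particular, the oracle variance is uniformly attainable if and only if $K\log K=o(n)$.

The constants have a simple meaning. A binary error with kurtosis at most $\kappa$ can have a rate as low as $q_\kappa$, and $t$ validations then miss it with probability $e^{-\Lambda_\kappa t}$. A stratum must therefore be examined about $\log(n^2/K)/\Lambda_\kappa$ times before it can be dismissed as error-free. The quantity $\tau$ is the share of the budget spent on this search.

### 3.2 A three-wave design

Choose a pilot size $t\ge2$ per stratum and tuning constants $\eta\in(0,1/2)$ and $M>1$. Put $n'=n-Kt$ and $B=n'/4-2K$, and read $0/0$ as zero. Records validated after the pilot are placed in four folds, indexed by $f$ modulo 4.

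*Wave 1.* Validate $t$ records in each stratum. Let $s_k$ be $w_k$ times the smallest radius of a ball that is centred at one of these records and contains at least $(1-\eta)t$ of them. The distance between records is the distance between their log-likelihoods in the norm of Section A.1.

*Wave 2.* For each fold, validate
$$
m_k=2+\Big\lfloor \frac{B s_k}{M^2\sum_ls_l}\Big\rfloor
$$
new records from stratum $k$.

*Wave 3.* For each $f$, fit the mean score estimator to the wave 2 records of fold $f+1$, and estimate the influence function from this fit. Let $\check\sigma_{kf}$ be $w_k$ times its sample standard deviation over those records in stratum $k$. Let $\hat\sigma_{kf}$ be the point of $[s_k/M,Ms_k]$ nearest to $\check\sigma_{kf}$. Enlarge fold $f$ in stratum $k$ to
$$
n_{kf}=2+\lfloor B\hat\rho_{kf}\rfloor,\qquad \hat\rho_{kf}=\hat\sigma_{kf}\Big/\sum_l\hat\sigma_{lf}.
$$

Always $n_{kf}\ge m_k$, and at most $n$ records are used. Writing $D_{kfi}$ for the records in the folds, the estimator $\hat\theta$ maximizes
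$$
\sum_kw_k\,\frac14\sum_{f=1}^4\frac1{n_{kf}}\sum_{i=1}^{n_{kf}}\ell_{D_{kfi}}(\theta).
$$
No fold influences its own sample sizes, so this weighted log-likelihood is exactly unbiased. The *two-wave design* omits wave 2 and computes $\check\sigma_{kf}$ from the pilot.

**Theorem 2.** *Fix $\Lambda\in(0,\Lambda_\kappa)$ and $\varepsilon>0$. There are $\eta$, $M$ and $C$, not depending on $n$, $K$, $t$ or the $w_k$, with the following property. If $n'\ge16K$, then for all $P\in\mathcal P$ the three-wave design satisfies*
$$
\frac{nE(\hat\beta_1-\beta_1)^2}{S^2}\le\frac n{n'}\Big(1+\frac{CK}{n'}\Big)+Cne^{-\Lambda t}.
$$
*With $\omega=\sum_kw_k^2$, the two-wave design satisfies*
$$
\frac{nE(\hat\beta_1-\beta_1)^2}{S^2}\le\frac n{n'}\Big\{1+\frac{\kappa-1+\varepsilon}{4t}+C\Big(\frac K{n'}+\frac\omega t+\frac1{t^2}\Big)\Big\}+Cne^{-\Lambda t}.
$$

With three waves we take $t=\lceil\log(n^2/K)/\Lambda\rceil$. This gives Theorem 1(a) when $K\to\infty$. For fixed $K$, a small correction that reuses the pilot replaces the factor $K$ by $K-1$ (Lemma 4).

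**Theorem 3.** *Use the three-wave design with this $t$, and let $\hat S=\frac14\sum_{k,f}\hat\sigma_{kf}$. If $K\log K=o(n)$, then along every sequence of laws in $\mathcal P$,*
$$
\sqrt n(\hat\beta_1-\beta_1)/\hat S\xrightarrow{d}N(0,1),\qquad \hat S/S\xrightarrow{p}1 .
$$

**Remark 1.** Suppose stratum $k$ has only $N_k$ records, and cap $m_k$ and $n_{kf}$ at $\lfloor(N_k-t)/4\rfloor$. Theorems 2 and 3 remain valid if $N_k\ge t+8+2M^4n\rho_k$ for every $k$. Under this condition the cap never binds on the good strata in Step 1 of Section A.3. Elsewhere the proofs need only two records per stratum and fold.

### 3.3 Limits on any design

**Theorem 4.** *Fix $\Lambda>\Lambda_\kappa$, $\varepsilon\in(0,1)$ and an integer $p\ge2$. There is a constant $C$ such that the following hold for every procedure with regret at most $R\ge0$. Here $K\bar t$ is the expected size of its first wave.*

*(i)* $\ \dfrac R{1+R}\ge\dfrac{(K-1)\bar t-C}n$.

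*(ii) If $1+R\le n/(2C)$, then*
$$
\frac R{1+R}\ge\frac{K-1}{\Lambda n}\Big\{1-\frac{C(1+R)}n\Big\}\log\frac{n^2}{C(1+nR)}-\frac Cn .
$$

*(iii) If the procedure has two waves and $K\ge p$, then*
$$
R\ge\frac{(K-C)\bar t}n+(1-\varepsilon)\Big(1-\frac1p\Big)^2\frac{\kappa-1}{4(\bar t+C)}-\frac Cn .
$$

## 4 Illustrations

### 4.1 The size of the pilot

By Theorem 4(i), a pilot that takes half of the budget has regret at least $(K-1)/(K+1)-O(1/n)$, whatever estimator is used. In the worst case it nearly doubles the variance.

In the regime of the sharp formula in Theorem 1(b), the optimal two-wave pilot has about $\frac12\sqrt{(\kappa-1)n/K}$ records per stratum. With three waves the pilot is only logarithmic, and the second wave undersamples uninformative strata automatically. Rare errors are expensive: $\Lambda_3\approx0.237$, $\Lambda_{10}\approx0.088$, and $\Lambda_\kappa\sim1/\kappa$ for large $\kappa$.

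### 4.2 Stratified means and two-arm experiments

**Corollary 1.** *Theorems 1–4 hold for estimating a stratified mean $\sum_kw_kE_k\xi$, for every $K\ge2$, under the kurtosis bound alone. The terms and conditions involving $\omega$ and $\max_kw_k$ can be dropped, and the estimator of Section 3.2 is exactly unbiased.*

For a two-arm experiment, the minimax regret with three or more stages is therefore $\{2+o(1)\}\log n/(\Lambda_\kappa n)$. With two stages it has order $n^{-1/2}$. The three-stage rate improves on the order $n^{-2/3}$ of Zhao (2023). For the actual mean squared error, no number of stages removes the logarithm.

## 5 Discussion

The three waves do different jobs. The first finds the scale of each stratum up to a constant factor. The second learns the variances accurately, using records that the oracle would also have validated. The third completes the allocation. A two-wave design must make one pilot do the first two jobs, and this produces its larger regret.

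The results have limitations. They are worst-case statements, they require a known bound on the kurtosis, and we have not optimized the tuning constants. The asymptotic formulas may be inaccurate at budgets of a few hundred records. For two waves and bounded $K$ we determine only the order of the regret.

The dimensions $J$ and $d$ are fixed, so the Cox model with an unrestricted continuous baseline hazard is not covered. Our benchmark is also design-based. An analyst who trusts the hazard model and a surrogacy assumption can do better with model-based designs such as those of Tao et al. (2020).

# Supplementary Material

## A Technical details

### A.1 Regularity conditions

Fix $J$, $d$, the link, a bound on $|X|$, a closed ball $\Theta\subset\mathbb R^{J+d}$ centred at zero, and constants $\kappa>1$, $A>0$ and $\iota>0$. All maximizations are over $\Theta$.

Let $H$ be the $L^2$ Sobolev space on $\Theta$ of a fixed integer order greater than $4+(J+d)/2$. It embeds continuously in $C^4(\Theta)$. Represent a record by $W=\ell_D-\ell_D(0)\in H$, and put $\mu=\sum_kw_kE_kW$.

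For $h\in H$, let $\theta_h$ be a measurable choice of maximizer, and let $g(h)$ be its $\beta_1$ coordinate. Let $\dot g_h(u)$ be the $\beta_1$ coordinate of $\{-\nabla^2h(\theta_h)\}^{-1}\nabla u(\theta_h)$ if $-\nabla^2h(\theta_h)\succeq\iota I/2$, and zero otherwise. Write $\dot g=\dot g_\mu$, so that $\varphi=\dot g(W)$. The influence function estimated from a weighted sample mean $h$ is $\dot g_h(W)$.

The class $\mathcal P$ consists of the laws with $S>0$ that satisfy the following conditions.

- **C1.** $-\nabla^2\mu\succeq\iota I$ on $\Theta$, and $\theta(P)$ is at distance at least $\iota$ from the boundary of $\Theta$.
- **C2.** $E_k(\varphi-E_k\varphi)^4\le\kappa\{\operatorname{Var}_k(\varphi)\}^2$ for every $k$.
- **C3.** $E_k\|W-E_kW\|^4\le A^4\{\operatorname{Var}_k(\varphi)\}^2$ for every $k$.

Condition C3 excludes strata that carry almost no information on $\beta_1$ but matter for the other parameters. It holds if, in each stratum, either the record is constant or $\operatorname{Var}_k(\varphi)$ is bounded below.

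The lower bounds also need the class to contain small exposure errors. The upper bounds do not use this condition.

- **C4.** There are records $D_1^\circ,\dots,D_K^\circ$, with covariates strictly inside the bound, such that the law $P^\circ$ with $P_k^\circ$ concentrated at $D^\circ_k$ satisfies C1 strictly. Moreover, $\kappa^{1/4}\|\partial W/\partial x_1\|<A|\partial\varphi_{P^\circ}/\partial x_1|$ at each $D_k^\circ$.

For an example, take the logit link. Let the weighted records make $X$ uniform on $\{-1,1\}^d$ and independent of the outcome, with positive hazards $\lambda_j$ summing to less than one. Then $\beta=0$ and $\varphi$ is a positive multiple of $x_1(\Delta-\sum_{j\le Y}\lambda_j)$, whose derivative in $x_1$ never vanishes. So C4 holds for suitable constants not depending on $K$. It persists under small changes in the weights.

Below, $C$ denotes a constant depending only on the fixed quantities above and on $\Lambda$, $\varepsilon$ and $p$. We write $\|\cdot\|_r$ for the $L^r$ norm of a random element.

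### A.2 Preliminary lemmas

**Lemma 1.** *Under C1 there is a bilinear form $Q$, with $\|\dot g\|+\|Q\|\le C$, such that for all $e\in H$,*
$$
|g(\mu+e)-g(\mu)|+\|\dot g_{\mu+e}-\dot g\|\le C\|e\|,
$$
$$
|g(\mu+e)-g(\mu)-\dot g(e)-Q(e,e)|\le C\min(\|e\|^2,\|e\|^3).
$$

*Proof.* Bounded covariates give $\|\mu\|\le C$. If $\|e\|$ is below a fixed constant, then $-\nabla^2(\mu+e)\succeq\iota I/2$ on $\Theta$, and the maximizer of $\mu+e$ lies within $\iota/2$ of $\theta(P)$. It therefore solves $\nabla(\mu+e)(\theta)=0$.

Since $H$ embeds in $C^4$, the implicit function theorem shows that $g$ has three bounded derivatives in this neighbourhood, the first being $\dot g_{\mu+e}$. Taylor's theorem gives the claims there. For larger $\|e\|$ they follow because $g$ and $\|\dot g_h\|$ are bounded. ∎

Put $\zeta_k=w_k(W-E_kW)$ under $P_k$. Then $\operatorname{Var}\dot g(\zeta_k)=\sigma_k^2$ and $E\|\zeta_k\|^4\le A^4\sigma_k^4$. Also $\sigma_k\le Cw_k$, so $S\le C$.

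For independent centred elements $V_i$ of $H$, expanding the square of $\|\sum V_i\|^2$ gives
$$
E\Big\|\sum V_i\Big\|^4\le3\Big(\sum E\|V_i\|^2\Big)^2+\sum E\|V_i\|^4 .
$$
Hence, if the $\bar\zeta_k$ are independent means of $u_k\ge1$ copies of $\zeta_k$, then over any set of strata,
$$
\Big\|\sum_k\bar\zeta_k\Big\|_4^2\le2A^2\sum_k\sigma_k^2/u_k. \tag{A.1}
$$

**Lemma 2.** *For each $q<q_\kappa$ there is $c>0$ such that $P(|\xi-a|>c)\ge q$ for all real $a$ and all $\xi$ with mean 0, variance 1 and $E\xi^4\le\kappa$.*

*Proof.* Otherwise there are such $\xi_i$ and $a_i$ with $P(|\xi_i-a_i|>1/i)<q$. The $a_i$ are bounded, by Chebyshev's inequality. Passing to a weak limit gives $\xi$ with the same moment properties, and a point $a$ with $r:=P(\xi\ne a)\le q$.

Apply Cauchy–Schwarz to $\xi-a$ and to $\xi^2-a^2$, both of which vanish when $\xi=a$. This gives
$$
a^2\le r(1+a^2),\qquad(1-a^2)^2\le r\{\kappa-1+(1-a^2)^2\}.
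$$
The first inequality implies $1-a^2\ge(1-2r)/(1-r)>0$. The second then implies $(1-2r)^2\le r(1-r)(\kappa-1)$, that is, $r(1-r)\ge1/(\kappa+3)$. Thus $r\ge q_\kappa$, a contradiction. ∎

Strata with $\sigma_k=0$ have $\zeta_k=0$ and $s_k=0$, so they contribute to no error below. Call any other stratum *good* if $\sigma_k/M\le s_k\le M\sigma_k$. Let $\mathcal G$ be the set of good strata, and put
$$
b=\frac1S\sum_{k\notin\mathcal G}(\sigma_k+s_k).
$$

**Lemma 3.** *For each $\Lambda<\Lambda_\kappa$ there are $\eta$ and $M$ such that $Eb\le Ce^{-\Lambda t}$ for all $t$.*

*Proof.* Choose $q<q_\kappa$ with $-\log(1-q)>\Lambda$, and take $c$ from Lemma 2. Require $M\ge\|\dot g\|/c$ for all laws in $\mathcal P$.

If $s_k<\sigma_k/M$, then all but at most $\eta t$ of the pilot values of $\dot g(\zeta_k)$ lie within $c\sigma_k$ of one of them. A union bound over that centre and the excluded indices gives
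$$
P(s_k<\sigma_k/M)\le t\,e^{t\,\mathrm{ent}(\eta)}(1-q)^{(1-\eta)t-1},
$$
where $\mathrm{ent}$ is the binary entropy. For small $\eta$ this is at most $Ce^{-\Lambda t}$. Fix such an $\eta$.

If $s_k>u\sigma_k$, then at least $i=\lfloor\eta t\rfloor+1$ pilot records have $\|\zeta_k\|>u\sigma_k/2$. By Markov's inequality this has probability at most $2^t(2A/u)^{4i}$. For $M\ge2A$, integrating over $u\ge M$ gives
$$
E\{s_k1(s_k>M\sigma_k)\}\le2M\sigma_k\{2(2A/M)^{4\eta}\}^t .
$$
For large $M$ this is at most $C\sigma_ke^{-\Lambda t}$. Summing both bounds over $k$ proves the lemma. ∎

### A.3 Proof of Theorem 2

Generate the records of each stratum from five independent sequences, one for the pilot and one for each fold. Note that $B\ge n'/8$. For $k\in\mathcal G$, put $r_{kf}=\hat\sigma_{kf}/\sigma_k\in[M^{-2},M^2]$, and define
$$
\Gamma_f=\sum_{k\in\mathcal G}\rho_k\frac{(r_{kf}^2-1)^2}{4r_{kf}^2}\le C.
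$$

**Step 1: the allocation.** Suppose $b\le1/2$. Then $\sum_ls_l\le2MS$ and $\sum_l\hat\sigma_{lf}\ge S/(2M^2)$. So for good strata, in both designs,
$$
n'\rho_k/C\le m_k\le n_{kf}\le2+2M^4B\rho_k . \tag{A.2}
$$
With sums over $\mathcal G$, the arithmetic–geometric mean and Cauchy–Schwarz inequalities give
$$
\Big(\sum\rho_kr_{kf}\Big)\Big(\sum\frac{\rho_k}{r_{kf}}\Big)\le\Big(\sum\rho_k\frac{r_{kf}+r_{kf}^{-1}}2\Big)^2\le1+\Gamma_f .
$$
Since $n_{kf}\ge B\hat\rho_{kf}$ and $\sum_{k\notin\mathcal G}\hat\sigma_{kf}\le MbS$, it follows that
$$
\sum_{k\in\mathcal G}\frac{\sigma_k^2}{n_{kf}}\le\frac{S^2}B(1+\Gamma_f+Cb). \tag{A.3}
$$
Next, $|r-1|\le|r^2-1|/r$ for $r>0$, so
$$
\sum_k|\hat\rho_{kf}-\rho_k|\le\frac2S\sum_k|\hat\sigma_{kf}-\sigma_k|\le C(\Gamma_f^{1/2}+b). \tag{A.4}
$$
Let $n_k^\circ=2+\lfloor B\rho_k\rfloor$. Then $|n_{kf}-n_k^\circ|\le1+B|\hat\rho_{kf}-\rho_k|$, and (A.2) and (A.4) give
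$$
d_f:=\sum_{k\in\mathcal G}\sigma_k^2\Big|\frac1{n_{kf}}-\frac1{n_k^\circ}\Big|\le\frac{CS^2}{n'}\Big(\frac K{n'}+\Gamma_f^{1/2}+b\Big). \tag{A.5}
$$

**Step 2: the estimated variances.** Consider the sample used to compute $\check\sigma_{kf}$. Let $h$ be its weighted mean in $H$, and let $m$ be its size in stratum $k$. Let $\tilde\sigma_k$ be the same standard deviation computed with $\dot g$ in place of $\dot g_h$. The formula for the variance of a sample variance gives
$$
E(\tilde\sigma_k^2/\sigma_k^2-1)^2\le\frac{\kappa-1}m+\frac4{m^2}.
$$
The difference $|\check\sigma_{kf}-\tilde\sigma_k|$ is at most $\|\dot g_h-\dot g\|$ times the square root of twice the sample mean of $\|\zeta_k\|^2$. By Lemma 1 and Cauchy–Schwarz,
$$
\|\check\sigma_{kf}-\tilde\sigma_k\|_2\le C\sigma_k\|h-\mu\|_4 .
$$
For good $k$, the interval $[s_k/M,Ms_k]$ contains $\sigma_k$ and lies below $M^2\sigma_k$. Projection onto it is a contraction that moves points towards $\sigma_k$, so
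$$
|r_{kf}^2-1|\le|\tilde\sigma_k^2/\sigma_k^2-1|+2M^2|\check\sigma_{kf}-\tilde\sigma_k|/\sigma_k .
$$

For three waves, apply these bounds conditionally on a pilot with $b\le1/2$. By (A.1) and (A.2), $\|h-\mu\|_4^2\le C(1/n'+b)$ and $\sum_{\mathcal G}\rho_k/m_k\le CK/n'$. Therefore
$$
E(\Gamma_f\mid\text{pilot})\le C(K/n'+b). \tag{A.6}
$$

For two waves, apply the bounds unconditionally, with $m=t$ and $\|h-\mu\|_4^2\le C\omega/t$. For small $\varepsilon_1>0$ and good $k$,
$$
\frac{(r_{kf}^2-1)^2}{4r_{kf}^2}\le\frac{(r_{kf}^2-1)^2}{4(1-\varepsilon_1)^2}+C\,1\{\check\sigma_{kf}<(1-\varepsilon_1)\sigma_k\}.
$$
The last event requires $|\check\sigma_{kf}-\tilde\sigma_k|>\varepsilon_1\sigma_k/2$ or $\tilde\sigma_k<(1-\varepsilon_1/2)\sigma_k$. The first has probability at most $C\omega/t$.

For the second, $\tilde\sigma_k^2/\sigma_k^2$ is a U-statistic with a nonnegative kernel of mean one and bounded second moment. Truncate the kernel at a constant $c$ large enough to lose at most $\varepsilon_1/4$ of its mean. For a kernel of order two with values in $[0,c]$, a one-sided deviation $u$ has probability at most $\exp(-2\lfloor t/2\rfloor u^2/c^2)$ (Hoeffding, 1963). This is at most $C/t^2$. Choosing $\varepsilon_1$ small gives
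$$
E\Gamma_f\le\frac{\kappa-1+\varepsilon}{4t}+C\Big(\frac\omega t+\frac1{t^2}\Big). \tag{A.7}
$$

**Step 3: the mean squared error.** Condition on the pilot. Let $\hat\mu$ be the final weighted mean in $H$, so that $\hat\beta_1=g(\hat\mu)$. Write $\hat\mu-\mu=e=e'+e''$, where $e'$ comes from the good strata, and write $e'=\frac14\sum_fe_f$ by folds.

Given the other folds, the sizes $n_{kf}$ are fixed. So (A.1) applies to each fold. If $b>1/2$, Lemma 1 bounds the mean squared error by $CS^2\le CbS^2$.

Now let $b\le1/2$. Then $\|e'\|_4\le CS/\sqrt{n'}$ and $\|e''\|_4\le CbS$. Put $\Psi(u,v,z)=\dot g(u)Q(v,z)$. By Lemma 1,
$$
(\hat\beta_1-\beta_1)^2\le\dot g(e)^2+2\Psi(e,e,e)+C\|e\|^4 .
$$
By Hölder's inequality, replacing $e$ by $e'$ changes the expectation of the right side by at most $CbS^2$. Also $E\|e'\|^4\le CS^2/n'^2$.

The term $e_f$ depends only on folds $f$ and $f+1$, and it is centred given the folds other than $f$. Hence a multilinear expression has mean zero if it contains $e_f$ exactly once and does not contain $e_{f-1}$.

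In particular, distinct folds are uncorrelated, and (A.3) gives
$$
E\dot g(e')^2=\frac1{16}\sum_fE\sum_{\mathcal G}\frac{\sigma_k^2}{n_{kf}}\le\frac{S^2}{n'-8K}\Big(1+\frac14\sum_fE\Gamma_f+Cb\Big).
$$

Among the cubic terms, only those with indices $(f,f,f)$, or $(f,f,f+1)$ in some order, can have nonzero mean. By (A.2), the first kind contributes at most
$$
C\,E\sum_{\mathcal G}\sigma_k^3/n_{kf}^2\le CS^3/n'^2 .
$$
For the second kind, condition on the folds other than $f$. The result has the form $\sum_{\mathcal G}n_{kf}^{-1}F_k(e_{f+1})$, where $F_k$ is a fixed linear functional of norm at most $C\sigma_k^2$.

For two waves this has mean zero, because the sizes are determined by the pilot. For three waves, subtract the same sum with $n_k^\circ$ in place of $n_{kf}$, which has mean zero. By (A.5) and (A.6), the expectation is then at most
$$
C\|d_f\|_2\|e_{f+1}\|_2\le\frac{CS^2}{n'}\Big(\frac K{n'}+b\Big)
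$$
in absolute value.

Thus, for every pilot,
$$
E\{(\hat\beta_1-\beta_1)^2\mid\text{pilot}\}\le\frac{S^2}{n'}\Big\{1+\frac{CK}{n'}+\frac{1(b\le1/2)}4\sum_fE(\Gamma_f\mid\text{pilot})\Big\}+CbS^2 .
$$
Take expectations and use Lemma 3 with (A.6) or (A.7). ∎

### A.4 Proof of Theorem 3, and reuse of the pilot

**Proof of Theorem 3.** The assumption implies $K\log n=o(n)$, so $n'\sim n$. Since $Eb\le C/n$, we may condition on a pilot with $b\le n^{-3/4}$. Lemma 1 and Step 3 give
$$
\hat\beta_1-\beta_1=\dot g(e')+o_p(S/\sqrt n).
$$
Define $e^\circ$ like $e'$, but using the first $n_k^\circ$ terms of each sequence. For independent terms of variance $\sigma^2$, the means of the first $u$ and first $v$ terms differ in mean square by $\sigma^2|1/u-1/v|$. So (A.5) and (A.6) give
$$
E\dot g(e'-e^\circ)^2\le\max_fEd_f=o(S^2/n).
$$

Now $\dot g(e^\circ)$ is a sum of independent centred terms. Its variance $\frac14\sum_{\mathcal G}\sigma_k^2/n_k^\circ$ lies between $(1-b)^2S^2/n'$ and $S^2/(4B)$. The fourth moments of its terms sum to at most $CS^4/n^3$. Lyapunov's theorem gives the normal limit, and (A.4) with (A.6) gives $\hat S/S\to1$ in probability. ∎

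For fixed $K$ we modify the three-wave estimator. Let $\bar\mu_k$ and $\hat\mu_k$ be the contributions of stratum $k$ to the pilot mean and to $\hat\mu$. Put
$$
\chi(u)=\min\{1,\max(0,2Ku-1)\},\qquad a_k=\frac{t\,\chi(\hat\rho_{k1})}{n\,\hat\rho_{k1}},
$$
$$
\delta=\sum_ka_k(\bar\mu_k-\hat\mu_k),\qquad\tilde\beta_1=\hat\beta_1+\dot g_{\hat\mu}(\delta).
$$

**Lemma 4.** *For fixed $K$ and $t=\lceil\log(n^2/K)/\Lambda\rceil$, the regret of $\tilde\beta_1$ is at most $\{K-1+o(1)\}t/n$.*

*Proof.* Constants may now depend on $K$. Let $\bar\epsilon_k$ and $\epsilon_k$ be the errors of $\bar\mu_k$ and $\hat\mu_k$. Since $Eb\le C/n^2$, (A.1) and Step 3 give
$$
\|\bar\epsilon_k\|_4\le CS/\sqrt t,\qquad\|\epsilon_k\|_4\le CS/\sqrt n .
$$
By (A.4) and (A.6),
$$
E\{(\hat\rho_{kf}-\rho_k)^2\mid\text{pilot}\}\le C\{1/n+\min(b,1)\}.
$$
Cauchy–Schwarz then gives
$$
\|(\hat\rho_{k1}-\rho_k)\bar\epsilon_k\|_2\le CS/\sqrt{nt},\qquad\|(\hat\rho_{k1}-\rho_k)\epsilon_k\|_2\le CSn^{-3/4}.
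$$

Define $a_k^\circ$ and $\delta^\circ$ with $\rho_k$ in place of $\hat\rho_{k1}$. The function $\chi(u)/u$ is bounded and Lipschitz. So the bounds above and Lemma 1 give
$$
\|\dot g_{\hat\mu}(\delta)-\dot g(\delta^\circ)\|_2=o(Stn^{-3/2}),\qquad\|\dot g(\delta^\circ)\|_2\le CS\sqrt t/n .
$$
Also $\|\hat\beta_1-\beta_1-\dot g(e)\|_2\le CS^2/n$. The modification therefore changes the mean squared error by
$$
2E\dot g(e)\dot g(\delta^\circ)+E\dot g(\delta^\circ)^2+o(S^2t/n^2).
$$

The $\epsilon_k$ are centred given the pilot, and their images under $\dot g$ are mutually uncorrelated. Hence
$$
E\dot g(e)\dot g(\delta^\circ)=-\sum_ka_k^\circ E\dot g(\epsilon_k)^2,\qquad E\dot g(\delta^\circ)^2=\sum_k\frac{(a_k^\circ\sigma_k)^2}t+O(S^2t^2/n^3).
$$
If $a_k^\circ>0$, then $\rho_k\ge1/(2K)$, and Jensen's inequality gives
$$
E\dot g(\epsilon_k)^2=\frac{\sigma_k^2}{16}\sum_fE\frac1{n_{kf}}\ge\{1-o(1)\}\frac{\sigma_k^2}{n\rho_k}.
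$$
So the change is at most
$$
-\frac{S^2t}{n^2}\Big[\sum_k\chi(\rho_k)\{2-\chi(\rho_k)\}-o(1)\Big].
$$
Some $\rho_k$ is at least $1/K$, so the sum is at least one. By Theorem 2, the regret before the modification is at most $\{K+o(1)\}t/n$. ∎

### A.5 Proof of Theorem 4

**Reduction to binary data.** Let $q=(q_1,\dots,q_K)\ne0$ have entries in $\{0\}\cup[q_\kappa,1/2]$. Write $\sigma(u)=\{u(1-u)\}^{1/2}$. Let $c_k$ be $\partial\varphi_{P^\circ}/\partial x_1$ at $D_k^\circ$.

In stratum $k$, let the true record be $D_k^\circ$ with probability $1-q_k$. Otherwise shift its exposure $x_1$ by $\delta/(w_kc_k)$. A Bernoulli$(u)$ variable has kurtosis $\sigma(u)^{-2}-3$, which is at most $\kappa$ for $u\in[q_\kappa,1/2]$. By C4, these laws belong to $\mathcal P$ for small $\delta>0$. By Lemma 1, uniformly in $q$ for fixed $n$ and $K$,
$$
\beta_1=\beta_1(P^\circ)+\delta\sum_kq_k+O(\delta^2),\qquad\sigma_k=\delta\,\sigma(q_k)\{1+O(\delta)\}.
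$$

The statistic $T=\{\hat\beta_1-\beta_1(P^\circ)\}/\delta$ thus estimates $\psi=\sum_kq_k$ from Bernoulli observations $\xi$, with regret at most $R+O(\delta)$. Since $\delta$ can tend to zero, it suffices to prove the theorem in this Bernoulli problem. From now on $\sigma_k=\sigma(q_k)$, and $Z=(T-\psi)/S$ satisfies $nEZ^2\le1+R$.

**An information identity.** Choose $h>0$ with $h\le q_\kappa/4$, $q_\kappa+h<1/2$ and $-\log(1-q_\kappa-h)\le\Lambda$. Let $\nu(u)$ be the density on $[q_\kappa,q_\kappa+h]$ proportional to $(u-q_\kappa)^4(q_\kappa+h-u)^4$. Under $\nu$, the ratio $\nu'/\nu$ has a finite fourth moment.

For a set $\mathcal A$ of at most $p$ strata, draw $q_k$ independently from $\nu$ for $k\in\mathcal A$, and set the other $q_k$ to zero. Expectations below include this prior.

The design contributes a factor to the likelihood that is free of $q$. So the score for $q_k$ is $l_k=\sum_i(\xi_{ki}-q_k)/\sigma_k^2$, summed over the records validated in stratum $k$. Let $v_k$ be bounded functions of $q$ and the data, with bounded derivatives in $q$. Integration by parts in each $q_k$ gives
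$$
E(ZU)=E\sum_{k\in\mathcal A}v_k,\qquad U=S\sum_{k\in\mathcal A}\Big\{v_k\Big(l_k+\frac{\nu'(q_k)}{\nu(q_k)}\Big)+\frac{\partial v_k}{\partial q_k}\Big\}. \tag{A.8}
$$

Take $v_k=\rho_k$. Then $U$ is $\sum_{\mathcal A}\sigma_kl_k$ plus a function of $q$ with bounded fourth moment. Given $q$, the first part is a martingale with at most $n$ bounded increments, of conditional variance one for each record from $\mathcal A$. Let $n_k$ be the total sample size in stratum $k$. Then
$$
E(ZU)=1,\qquad EU^2\le\sum_{k\in\mathcal A}En_k+C,\qquad EU^4\le Cn^2 . \tag{A.9}
$$

**Part (i).** Take $\mathcal A=\{k\}$. Cauchy–Schwarz in (A.9) gives $En_k\ge n/(1+R)-C$. Hence
$$
\sum_{l\ne k}En_l\le\frac{nR}{1+R}+C. \tag{A.10}
$$
The first-wave sizes do not depend on $q$. Averaging (A.10) over $k$ proves (i).

**Part (ii).** Write $P_0$ for the joint law when $\mathcal A=\{1\}$. By (A.10), some $k\ge2$ has
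$$
E_0n_k\le u:=\frac{nR/(1+R)+C}{K-1}.
$$
Write $P_1$ for the joint law when $\mathcal A=\{1,k\}$. Let $F$ be the event that no error is seen in stratum $k$ and $T\le3q_\kappa/2$.

Under $P_1$ we have $\psi\ge2q_\kappa$ and $S\le1$, so $|Z|\ge q_\kappa/2$ on $F$. By (A.9),
$$
E_1\big(\sqrt nZ-U/\sqrt n\big)^2\le R+C/n .
$$
On $F\cap\{|U|\le nq_\kappa/4\}$, the square is at least $nq_\kappa^2/16$. Also $P_1(|U|>nq_\kappa/4)\le C/n^2$. Therefore
$$
P_1(F)\le C(1+nR)/n^2 . \tag{A.11}
$$

Under $P_0$ we have $\psi\le5q_\kappa/4$. By Chebyshev's inequality,
$$
a:=P_0(T\le3q_\kappa/2)\ge1-C(1+R)/n\ge1/2 .
$$
On data with no error in stratum $k$, the likelihood ratio of $P_1$ to $P_0$ is at least $e^{-\Lambda n_k}$. Jensen's inequality then gives
$$
P_1(F)\ge E_0\{e^{-\Lambda n_k}1(T\le3q_\kappa/2)\}\ge a\,e^{-\Lambda u/a}.
$$
Comparing this with (A.11) yields $\Lambda u\ge a\log[n^2/\{C(1+nR)\}]$, which proves (ii).

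**Part (iii).** Take $|\mathcal A|=p$, and let $t_k$ and $m_k$ be the sizes of the two waves in stratum $k$. For $k\in\mathcal A$, the share $\rho_k$ ranges over an interval $[\rho_-,\rho_+]$, which shrinks to $1/p$ as $h\to0$. Let $y_k$ be the point of this interval nearest to $z_k=m_k/n$. It is determined before the second wave is observed.

Apply (A.8) with $v_k=\rho_k^2/y_k$. Write $U=U_1+U_2$, where
$$
U_2=\sum_{k\in\mathcal A}\frac{\rho_k}{y_k}\sum_{i\in\text{wave 2}}\frac{\xi_{ki}-q_k}{\sigma_k}.
$$
Given $q$ and the first wave, $U_1$ is fixed and $U_2$ is centred with variance $\sum_{\mathcal A}\rho_k^2m_k/y_k^2$. Also $EU_1^2\le C(1+\sum_{\mathcal A}Et_k)$. Since $nEZ^2\ge2E(ZU)-EU^2/n$,
$$
1+R\ge E\sum_{k\in\mathcal A}\rho_k^2\Big(\frac2{y_k}-\frac{z_k}{y_k^2}\Big)-\frac Cn\Big(1+\sum_{k\in\mathcal A}Et_k\Big).
$$
Now use the identity
$$
\rho^2\Big(\frac2y-\frac z{y^2}\Big)=2\rho-z+\frac{(y-\rho)^2}y+(z-y)\Big(1-\frac{\rho^2}{y^2}\Big).
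$$
The last term is nonnegative, because $y$ is the projection of $z$ onto an interval containing $\rho$. Moreover $\sum_{\mathcal A}\rho_k=1$ and $E\sum_{\mathcal A}z_k\le1-K\bar t/n$. Hence
$$
R\ge\frac{K\bar t}n+\frac1{\rho_+}\sum_{k\in\mathcal A}E(y_k-\rho_k)^2-\frac Cn\Big(1+\sum_{k\in\mathcal A}Et_k\Big). \tag{A.12}
$$

Integration by parts in $q_k$, using the first wave alone, and Cauchy–Schwarz give
$$
E(y_k-\rho_k)^2\ge\frac{(E\,\partial\rho_k/\partial q_k)^2}{E(\sigma_k^{-2})\,(Et_k+C)}.
$$
Here $\partial\rho_k/\partial q_k=\sigma'(q_k)(S-\sigma_k)/S^2$, and $\sigma'(q_\kappa)^2=(\kappa-1)/4$. So, as $h\to0$,
$$
\frac{(E\,\partial\rho_k/\partial q_k)^2}{\rho_+E(\sigma_k^{-2})}\longrightarrow\frac1p\Big(1-\frac1p\Big)^2\frac{\kappa-1}4 .
$$
Fix $h$ small enough to lose at most a factor $1-\varepsilon$. Average (A.12) over all sets $\mathcal A$ of size $p$, and use $K^{-1}\sum_k(Et_k+C)^{-1}\ge(\bar t+C)^{-1}$. This proves (iii). ∎

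### A.6 Proofs of Theorem 1 and Corollary 1

By passing to subsequences, we may suppose that $K$ is fixed or tends to infinity. Since $K\le n$, we have $\log(n^2/K)\ge\log n$, and hence $K/n=o(\tau)$.

**Part (a).** Take $t=\lceil\log(n^2/K)/\Lambda\rceil$, with $\Lambda$ just below $\Lambda_\kappa$. Theorem 2 gives
$$
R_3\le\frac{Kt}{n-Kt}+\frac{CK}n .
$$
If $K\to\infty$, letting $\Lambda\uparrow\Lambda_\kappa$ gives $R_3\le\{1+o(1)\}\tau/(1-\tau)$. For fixed $K$, Lemma 4 gives the same bound.

For the converse, apply Theorem 4(ii) with $R=\max(R_\infty,0)+1/n$. The upper bound shows that $R$ is bounded and $1+nR\le CK\log n$. The logarithm in (ii) is therefore at least $\{1-o(1)\}\log(n^2/K)$. Letting $\Lambda\downarrow\Lambda_\kappa$ gives $R/(1+R)\ge\{1-o(1)\}\tau$. Since $R_\infty\le R_L\le R_3$, part (a) follows.

**Part (b).** In the two-wave bound of Theorem 2, take $t$ to be the larger of $\lceil\sqrt{n/K}\rceil$ and $\lceil\log(n^2/K)/\Lambda\rceil$. This gives $R_2\le C(\sqrt{K/n}+\tau)$. Under the additional assumptions, the choice $t=\lceil\frac12\sqrt{(\kappa-1)n/K}\rceil$ gives $R_2\le\{1+o(1)\}\sqrt{(\kappa-1)K/n}$.

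Conversely, $R_2\ge R_\infty\ge\{1-o(1)\}\tau$. If $K\to\infty$, minimizing the bound in Theorem 4(iii) over $\bar t$ gives
$$
R_2\ge(1-\varepsilon)^{1/2}\Big(1-\frac1p\Big)\sqrt{\frac{(\kappa-1)(K-C)}n}-\frac{CK}n .
$$
Now let $\varepsilon\to0$ and $p\to\infty$ after $n\to\infty$.

If $K$ is fixed, Theorem 4(i) gives $\bar t\le nR+C$. Then (iii) with $p=2$ gives $C(R+1/n)\ge1/(nR+C)$. Hence $R\ge n^{-1/2}/C$ for large $n$.

**Part (c).** Suppose $R_\infty$ were bounded along a subsequence, and let $R$ be a strict positive upper bound. Here $K\ge n/(C\log n)$, so $\log(n^2/K)\sim\log n$. Theorem 4(ii) would give $R/(1+R)\ge\Lambda_\kappa/\Lambda$ for every $\Lambda>\Lambda_\kappa$, which is impossible.

Now let $\tau\to\tau_0\in[1,\infty)$, so that $n/K\sim\log n/(\Lambda_\kappa\tau_0)$. If a procedure has regret $R\le n^{1-c}$ for some $c>0$, then Theorem 4(ii) and $R/(1+R)<1$ give
$$
\log\frac n{1+R}\le\{1+o(1)\}\frac{\Lambda}{\Lambda_\kappa}\frac{\log n}{\tau_0}.
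$$
Hence $R_\infty\ge n^{1-1/\tau_0-o(1)}$. For the upper bound, use the two-wave design with $t=\lfloor(1-\varepsilon)n/K\rfloor$. Theorem 2 gives $R_2\le C+Cne^{-\Lambda t}$. Let $\varepsilon\to0$ and $\Lambda\uparrow\Lambda_\kappa$. ∎

**Proof of Corollary 1.** Take $H=\mathbb R$, $W=\xi$ and $g$ the identity. Lemma 1 holds with $Q=0$, and C3 holds with $A=\kappa^{1/4}$. The procedure is scale equivariant, so we may assume $S=1$. The bound $\sigma_k\le Cw_k$ was otherwise used only for the terms in $\omega$, which vanish because $\dot g$ is known. Unbiasedness follows from the conditional centring of each fold. For the lower bounds, let $w_k\xi$ be Bernoulli$(q_k)$ in stratum $k$. ∎

### A.7 Proof of Proposition 1

Let $t=n/(2K)$. Let $\hat q_k$ be the pilot proportions, let $\hat\sigma_k=\sigma(\hat q_k)$, and let $\bar\sigma$ be the average of the $\hat\sigma_k$. Since $t/\log n\to\infty$, Hoeffding's inequality gives $\max_k|\hat q_k-q|\to0$ in probability.

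So, with probability tending to one, the estimated allocation is feasible and $n_k=2t\hat\sigma_k/\bar\sigma+O(1)$. Given the pilot, the second wave adds a centred error of variance $O(1/n)$. Hence
$$
\hat q-q=\frac1K\sum_k\frac t{n_k}(\hat q_k-q)+O_p(n^{-1/2}).
$$
Uniformly in $k$,
$$
\frac t{n_k}=\frac{\bar\sigma}{2\sigma}-\Big\{\frac{\sigma'(q)}{2\sigma}+o_p(1)\Big\}(\hat q_k-q)+O(1/t).
$$
The first term contributes $O_p(n^{-1/2})$, and the last contributes $O_p(t^{-3/2})$. Since $K^{-1}\sum_k(\hat q_k-q)^2=\{1+o_p(1)\}\sigma^2/t$,
$$
\hat q-q=-\{\sigma\sigma'(q)+o_p(1)\}K/n+O_p(n^{-1/2}).
$$
The result follows from $\sigma'(q)=(1-2q)/(2\sigma)$. ∎
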